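# A SHORTER PROOF THAT CUBIC GRAPHS OF GIRTH SIX CONTAIN THE PETERSEN GRAPH

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Robertson, Seymour and Thomas showed that every cubic graph of girth at least six contains a subdivision of the Petersen graph. We give a shorter proof. Like theirs, it uses their separately published structure theorem for theta-connected graphs. Everything else is derived from Euler's formula and Menger's theorem, by means of a single extremal choice.

## 1. INTRODUCTION

Graphs are finite, and loops and parallel edges are allowed. A circuit is *short* if its length is at most five, and is a *pentagon* if its length is five. A graph $G$ *contains* a graph $H$ if some subgraph of $G$ is isomorphic to a subdivision of $H$. For $X\subseteq V(G)$ we write $G|X$ for the subgraph induced on $X$, $G\backslash X$ for the subgraph induced on $V(G)-X$, and $\delta(X)$ for the set of edges with exactly one end in $X$.

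Robertson, Seymour and Thomas [1] determined which sufficiently connected cubic graphs do not contain the Petersen graph. Their theorem uses the following notions.

- A cubic graph is *theta-connected* if its girth is at least five and, whenever its vertex set is split into two sets of size at least seven, at least six edges join the two sets.
- A graph is *apex* if deleting some vertex makes it planar.
- A graph is *doublecross* if it has edges $e_i=u_iv_i$ $(1\le i\le4)$ whose deletion leaves a graph with a plane drawing in which the outer face is bounded by a circuit $C$, and $u_1,u_2,v_1,v_2,u_3,u_4,v_3,v_4$ are distinct and lie on $C$ in this order.
- *Starfish* is a particular cubic graph on twenty vertices [1, Figure 1]. All we need to know about it is that it has three pairwise disjoint pentagons.

We use one direction of the theorem, in the form in which it is quoted in [2].

**(1.1)** *A theta-connected cubic graph that does not contain the Petersen graph is apex, doublecross, or isomorphic to Starfish.*

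In [2] the same authors went on to prove the following, with no assumption on connectivity.

**(1.2)** *If a cubic graph has girth at least six, then it contains the Petersen graph.*

Our purpose is to simplify the proof of (1.2). We have not removed its dependence on (1.1), whose proof is long. What we replace is the whole of the argument of [2], and none of the lemmas of that paper is assumed.

It is convenient to prove a little more. A *piece* of a cubic graph $G$ is a set $X\subseteq V(G)$ such that $|X|\ge4$, $|\delta(X)|\le5$, and $G|X$ has no short circuit. A piece $X$ is *capped* if either

- $|\delta(X)|\le3$, and the edges of $\delta(X)$, if any, all have an end in the same component of $G\backslash X$; or
- $|\delta(X)|\ge4$, and there are $|\delta(X)|$ edge-disjoint paths from $X$ to some circuit of $G\backslash X$.

**(1.3)** *Every cubic graph with a capped piece contains the Petersen graph.*

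Taking $X=V(G)$ gives (1.2). In [2] the conclusion of (1.2) is also proved for cubic graphs on at least ten vertices in which some short circuit $C$ meets all short circuits. That follows by taking $X=V(G)-V(C)$.

Several ideas below come from [2]. They are counting pentagons in order to apply (1.1), replacing one side of a small cut by a circuit, moving a cut off that circuit, and uncrossing two cuts when the circuit has length four. The difference is that we minimize the piece rather than the graph, and apply Menger's theorem to the circuit *together with an ear*. This is done in (3.3). It controls both the small cuts and the short circuits of the graph, which in [2] require a series of separate arguments. We also handle apex and doublecross graphs by one computation, and the last case of the proof exhibits the Petersen graph explicitly.

Section 2 extracts from (1.1) the statement we need, and Section 3 proves (1.3).

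## 2. GRAPHS WITH FEW PENTAGONS

**(2.1)** *Let $G$ be a theta-connected cubic graph with at most five pentagons, no three of them pairwise disjoint. Then $G$ contains the Petersen graph.*

*Proof.* Since $G$ is not Starfish, by (1.1) it is enough to show that $G$ is neither apex nor doublecross.

Suppose that deleting a vertex or two disjoint edges from $G$ leaves a plane graph $H$, with $n$ vertices and $m$ edges. Every face $F$ of $H$ has length $\ell(F)\ge5$. The faces of length five are bounded by distinct pentagons, so there are at most five of them. By Euler's formula,
$$\sum_F\,(6-\ell(F))\ \ge\ 12-2(3n-2m).$$
If a vertex was deleted, the right side is $6$, which is impossible. So $G$ is not apex. If two edges were deleted, the right side is $4$, and so no face of $H$ has length eight or more.

Now suppose that $G$ is doublecross, with notation as in the definition. Let $C[a,b]$ denote the arc of $C$ from $a$ to $b$ in the given cyclic order. The arcs $C[u_1,u_2]$ and $C[v_1,v_2]$ form a circuit with $e_1$ and $e_2$, so one of these arcs has at least two edges. Hence one of the paths $C[u_1,u_2]+e_2$ and $e_1+C[v_1,v_2]$ from $u_1$ to $v_2$ has length at least three. Of $e_1$ and $e_2$, draw the one used by this path outside $C$, and delete the other. Do the same with $e_3$ and $e_4$. The two chosen paths, together with $C[v_2,u_3]$ and $C[v_4,u_1]$, bound a face of length at least eight, a contradiction. ∎

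## 3. CAPPED PIECES

**(3.1)** *Every piece has at least eight vertices.*

*Proof.* A piece with $n\ge4$ vertices spans at least $(3n-5)/2>n-1$ edges. Thus it includes a circuit, and $n\ge6$. It then spans more than $n$ edges, so it includes two disjoint circuits or a *theta*, that is, a union of three internally disjoint paths with the same two ends. In the first case $n\ge12$. In the second, the three circuits of the theta have total length at least $18$, so the theta has at least nine edges and eight vertices. ∎

Let $X$ be a piece of a cubic graph $G$. We call the pair $(G,X)$ *reduced* if no proper subset of $X$ is a capped piece, and $G\backslash X$ is either a single vertex with no loop or a circuit of length four or five.

**(3.2)** *Every cubic graph with a capped piece contains a cubic graph $G$ such that $(G,X)$ is reduced for some $X$.*

*Proof.* Among all cubic graphs $G$ contained in the given graph, and all capped pieces $X$ of $G$, choose a pair with $|X|$ minimum.

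Suppose that $|\delta(X)|\le2$. Choose $v\in X$, incident with an edge of $\delta(X)$ if there is one. Then $\delta(X-\{v\})$ has at most three edges, and they all have an end in the component of $G\backslash(X-\{v\})$ that contains $v$. By (3.1), $X-\{v\}$ is a capped piece, a contradiction.

If $|\delta(X)|=3$, the outer ends of the three edges are joined by a tree in $G\backslash X$. So $G$ contains the cubic graph obtained by replacing $G\backslash X$ with one vertex.

If $|\delta(X)|\ge4$, take the paths in the definition of "capped" to be minimal. They are vertex-disjoint outside $X$, because $G$ is cubic. So $G$ contains a cubic graph obtained by replacing $G\backslash X$ with a circuit of length $|\delta(X)|$.

In both cases the new graph and $X$ form a reduced pair, by the minimality of $|X|$. ∎

In (3.3)–(3.6), $(G,X)$ is a reduced pair, $R=G\backslash X$, and $k=|\delta(X)|\in\{3,4,5\}$. An *ear* is a path of $G|X$ whose ends are joined to $R$ by two distinct edges, one at each end. A vertex with two edges to $R$ counts as an ear. The next lemma is the main step.

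**(3.3)** *Every piece $Y\subseteq X$ meets every ear and satisfies $|\delta(Y)|\ge k$.*

*Proof.* If some ear is disjoint from $Y$, let $T$ consist of $R$, that ear, and its two edges to $R$. Otherwise let $T=R$. Thus $T$ is a vertex, a circuit or a theta.

Choose $Z$ with $Y\subseteq Z\subseteq V(G)-V(T)$ and with $j=|\delta(Z)|$ minimum. Then $Z\subseteq X$ and $j\le|\delta(Y)|\le5$, so $Z$ is a piece. By Menger's theorem there are $j$ edge-disjoint paths from $Z$ to $T$, one starting with each edge of $\delta(Z)$, and with no internal vertex in $Z\cup V(T)$.

We claim that $Z$ is capped. If $j\le3$ this holds because $T$ is connected. If $j\ge4$ then $T$ is not a vertex, and if $T$ is a circuit there is nothing to prove. So let $T$ be a theta. Since $G$ is cubic, our paths end at distinct vertices of degree two in $T$. As $j\le5$, one of the three branches of $T$ contains at most one of these ends. Extend the corresponding path, if there is one, along that branch to the circuit formed by the other two branches. This proves the claim.

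Since $(G,X)$ is reduced, $Z=X$. Hence $T=R$ and $|\delta(Y)|\ge j=k$. ∎

A non-empty set $S\subseteq X$ with $|S|\le3$ induces a forest, and so $|\delta(S)|\ge|S|+2$. Consequently
$$|\delta(S)|\ge\min(|S|+2,\,6)\quad\text{for every non-empty } S\subseteq X \text{ that is not a piece.}\tag{$*$}$$

**(3.4)** *Every piece $Y\subseteq X$ satisfies $|X-Y|\le5-k$.*

*Proof.* Choose a counterexample $Y$ with $|\delta(Y)|$ minimum, and let $S_1,\dots,S_t$ be the vertex sets of the components of $G|(X-Y)$. By (3.3) no $S_i$ includes an ear, so at most one edge joins $S_i$ to $R$. All other edges of $\delta(S_i)$ go to $Y$. Therefore
$$5\ \ge\ |\delta(Y)|\ \ge\ k+\sum_{i=1}^t\,(|\delta(S_i)|-2).$$
Every term of the sum is positive, by $(*)$ and (3.3). Since $k\ge3$, it follows that $|\delta(S_i)|<|\delta(Y)|$ for each $i$.

If $|S_i|\ge4$, then $S_i$ is a piece with $|X-S_i|\ge|Y|>5-k$, contrary to the choice of $Y$. So $|S_i|\le3$, and hence $|\delta(S_i)|-2\ge|S_i|$, for every $i$. The displayed inequality now gives $|X-Y|\le5-k$, a contradiction. ∎

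**(3.5)** *Every ear has at least $8-k$ vertices.*

*Proof.* Suppose that an ear has vertex set $P$ with $|P|\le7-k\le4$. At most $|P|+2$ edges leave $P$, and at least two of them go to $R$. So $|\delta(X-P)|\le(k-2)+|P|\le5$. By (3.1), $X-P$ is a piece, contrary to (3.3). ∎

**(3.6)** *If $G$ has girth at least five, then $G$ is theta-connected.*

*Proof.* Suppose that $|\delta(Y)|\le5$, where $Y$ and $V(G)-Y$ both have at least seven vertices. We may assume that $Y$ contains at most half of the vertices of $R$. If it contains any, then at least two edges of $R$ belong to $\delta(Y)$, while at most two edges join $Y\cap V(R)$ to $X$. So in every case $|\delta(Y\cap X)|\le5$ and $|Y\cap X|\ge5$. Thus $Y\cap X$ is a piece, and (3.4) gives $|V(G)-Y|\le(5-k)+|V(R)|\le5$, a contradiction. ∎

By (3.2), the following completes the proof of (1.3), and hence of (1.2).

**(3.7)** *If $(G,X)$ is reduced, then $G$ contains the Petersen graph.*

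*Proof.* Let $R$ and $k$ be as before. Every short circuit other than $R$ meets both $R$ and $X$, and so includes an ear. If $k=3$, then $G$ has no short circuit by (3.5), and the result follows from (3.6) and (2.1).

We may therefore assume that $R$ is a circuit $r_1r_2\cdots r_k$. Let $z_i$ be the neighbor of $r_i$ in $X$, with indices read modulo $k$. By (3.5) the vertices $z_i$ are distinct and pairwise non-adjacent.

**Case 1: $k=5$.** Every ear has at least three vertices, and every circuit that meets $R$ uses an edge of $R$. So $G$ has girth five, and no three of its pentagons are pairwise disjoint. Moreover, every pentagon other than $R$ has the form $r_iz_iw_iz_{i+1}r_{i+1}$, where $w_i\in X-\{z_1,\dots,z_5\}$. For each $i$ there is at most one such $w_i$, because $G|X$ has no short circuit. By (3.6) and (2.1) we may assume that $w_1,\dots,w_5$ all exist.

If two of them are equal, that vertex is adjacent to three of the $z_i$. Removing these four vertices from $X$ leaves a set $Y$ with $|\delta(Y)|\le5$. This is a piece by (3.1), contrary to (3.4).

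So $z_1w_1z_2w_2\cdots z_5w_5$ is a circuit $D$ of length ten. No two of the $w_i$ are adjacent, since their distance in $D$ is at most four. Hence, for $S=X-V(D)$, the set $\delta(S)$ consists of five edges, one at each $w_i$. By (3.4), $S$ is not a piece, so $|S|\le3$, and therefore $G|S$ is a three-vertex path. Its middle vertex is adjacent to some $w_i$, and then one of its ends is adjacent to $w_{i+1}$. These four vertices and $z_{i+1}$ form a pentagon in $G|X$, a contradiction.

**Case 2: $k=4$.** Let $G'$ be obtained from $G$ by deleting the edge $r_4r_1$ and suppressing its ends. In $G'$ the vertex $r_2$ is adjacent to $z_1,z_2,r_3$, and $r_3$ is adjacent to $z_3,z_4,r_2$.

Every ear has at least four vertices. So $G'$ has girth at least five, and each of its pentagons consists either of $r_2$ and a three-edge path of $G|X$ from $z_1$ to $z_2$, or of $r_3$ and such a path from $z_3$ to $z_4$. Since $G|X$ has no short circuit, each of these paths is determined by its first edge. Thus $G'$ has at most four pentagons, no three of them pairwise disjoint. By (2.1) we may assume that $G'$ is not theta-connected.

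Take a cut of $G'$ with at most five edges and at least seven vertices on each side. By (3.4) neither side is a subset of $X$, so the cut contains $r_2r_3$. Let its sides be $A\cup\{r_2\}$ and $B\cup\{r_3\}$. Then $|A|,|B|\ge6$, and at most four edges join $A$ to $B$. So in $G$ we have $|\delta(A)|+|\delta(B)|\le 4+2\cdot4=12$. By (3.4) and $(*)$, $|\delta(A)|=|\delta(B)|=6$, and exactly four edges join $A$ to $B$. These edges and $r_2r_3$ make up the whole cut, and hence $z_1,z_2\in A$ and $z_3,z_4\in B$.

Deleting $r_1r_2$ instead, we may likewise assume that $X$ has a partition $(A',B')$ with the same numerical properties, where $z_2,z_3\in A'$ and $z_4,z_1\in B'$. The two partitions divide $X$ into four sets $Q_1,\dots,Q_4$ with $z_i\in Q_i$. For each $i$,
$$|Q_i|+|Q_{i+1}|\ge6,\qquad|\delta(Q_i\cup Q_{i+1})|=6,\qquad|\delta(Q_i)|+|\delta(Q_{i+2})|\le2+4+4=10.$$
The last bound counts two edges to $R$ and the four edges across each partition.

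By (3.4) no $Q_i$ is a piece, so $(*)$ applies to each of them. If $|Q_i|\ge4$, then $|\delta(Q_{i+2})|\le4$ and so $|Q_{i+2}|\le2$. But then $|Q_{i-1}|,|Q_{i+1}|\ge4$, and $|\delta(Q_{i-1})|+|\delta(Q_{i+1})|\ge12$, which is impossible. Hence $|Q_i|=3$ and $|\delta(Q_i)|=5$ for every $i$, and each $G|Q_i$ is a path.

The graph $G|(Q_i\cup Q_{i+1})$ has six vertices, six edges and no short circuit, so it is a circuit of length six. Thus each end of the path $G|Q_i$ is adjacent to one end of $G|Q_{i-1}$ and one end of $G|Q_{i+1}$, and the middle vertex of $G|Q_i$ is $z_i$. The eight ends induce a $2$-regular graph with no short circuit. They therefore form a circuit $a_1a_2\cdots a_8$, which can be numbered so that $z_i$ is adjacent to $a_i$ and $a_{i+4}$ for $1\le i\le4$.

Add the path $z_1r_1r_2r_3z_3$ to $G|X$, and suppress the vertices of degree two. The result consists of the pentagons $a_1a_2a_3z_3z_1$ and $a_4a_5a_6a_7a_8$, joined by the edges $a_1a_8$, $a_2a_6$, $a_3a_4$, $z_3a_7$ and $z_1a_5$. This is the Petersen graph. ∎
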